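\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\GL}{\mathbf{GL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uPerm}{\underline{Perm}}

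\title{Measures that do not come from pre-Tannakian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A measure on a Fra\"iss\'e class determines a rigid tensor category, and a basic problem is to embed this category into a pre-Tannakian one. The known obstruction is a nilpotent endomorphism with non-zero trace. We show that no condition of this kind is sufficient for an embedding. Over every algebraically closed field, we construct a measure for which any finite set of non-zero morphisms survives in a fixed semi-simple pre-Tannakian category, but no tensor functor to a pre-Tannakian category is faithful. The new obstruction is arithmetic: an \'etale group in a pre-Tannakian category that admits a total order is finite. We also give a counterexample for fully faithful functors in a finite relational signature, and we exhibit $\omega$-categorical structures that have no model in any pre-Tannakian category.
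\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

New pre-Tannakian categories are usually built in two steps. One first writes down a rigid tensor category that is not abelian, and then finds a pre-Tannakian category containing it. Harman and Snowden \cite{repst} gave a general method for the first step: a Fra\"iss\'e class $\fF$ with a measure $\nu$ yields a rigid tensor category $\uPerm(\fF,\nu)$ with finite dimensional $\Hom$ spaces. Deligne's interpolation of the symmetric groups, the Delannoy category \cite{line}, and its circular version \cite{circle} all arise in this way.

The second step is carried out in \cite{repst} for quasi-regular measures satisfying a technical hypothesis. Harman, Snowden, and Snyder \cite{circle} singled out the remaining measures on the line and on boron trees, and asked if they too are associated to pre-Tannakian categories. The subsequent evidence has been positive. Each of the three remaining measures on the line gives a category with a faithful functor to the Delannoy category \cite{CHS}. For the second Delannoy category there is even a fully faithful functor to a new pre-Tannakian category \cite{CS}. Monoidal Ringel duality embeds many further categories \cite{FG}.

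For a general measure there is a necessary condition: nilpotent endomorphisms must have trace~0. It fails for a measure attached to the Cantor set \cite{cantor}. Snowden \cite{posets} states the embedding problem for arbitrary measures on Fra\"iss\'e classes, and verifies the trace condition for all measures on partial orders. It is natural to hope that this condition, or some strengthening of it, decides the problem. We show that it does not.

\subsection{Results} \label{ss:results}

Fix an algebraically closed field $k$ of any characteristic. Tensor categories and tensor functors are $k$-linear and symmetric monoidal. We say that a tensor category $\cP$ is \defn{approximable} by a tensor category $\cK$ if there are tensor functors $\Phi_n \colon \cP \to \cK$, for $n \ge 1$, such that each non-zero morphism of $\cP$ is killed by only finitely many $\Phi_n$.

\textit{(a) Faithful functors.} The following is our main theorem.

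\begin{theorem} \label{thm:main}
There is a Fra\"iss\'e class $\fF$ with a $k$-valued measure $\nu$ such that:
\begin{enumerate}[(i)]
\item $\uPerm(\fF,\nu)$ is approximable by a semi-simple pre-Tannakian category.
\item $\uPerm(\fF,\nu)$ admits no faithful tensor functor to any pre-Tannakian category.
\end{enumerate}
\end{theorem}

By (i), nilpotent endomorphisms have trace~0. More generally, (i) rules out every obstruction that is witnessed by equations among finitely many morphisms together with the non-vanishing of finitely many morphisms. In fact, an ultraproduct of the $\Phi_n$ is a faithful tensor functor to a rigid abelian tensor category in which the endomorphisms of the unit form a field. Thus the only thing that cannot be arranged is finite length.

\textit{(b) Fully faithful functors.} The class in Theorem~\ref{thm:main} is described by finitely many operations and relations, but as a relational class it has infinite signature. For the stronger kind of embedding constructed in \cite{CS}, there is a counterexample of the same shape as the classes considered in \cite{circle}.

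\begin{theorem} \label{thm:full}
There is a Fra\"iss\'e class $\fF$ in a finite relational signature with a $k$-valued measure $\nu$ such that $\uPerm(\fF,\nu)$ is approximable by the Delannoy category, but admits no fully faithful tensor functor to any pre-Tannakian category.
\end{theorem}

\textit{(c) Orders and groups.} Two basic sources of pre-Tannakian categories are total orders, which give the Delannoy category, and vector spaces over finite fields, which give Knop's categories \cite{Knop}. Theorem~\ref{thm:main} comes from the fact that the two cannot be placed on the same set.

\begin{theorem} \label{thm:group}
Let $G$ be an admissible group that has a measure valued in a field. Let $\Gamma$ be a finitary $G$-set with a $G$-invariant group law and a $G$-invariant total order. Then $\Gamma$ is finite.
\end{theorem}

No compatibility between the order and the group law is assumed. By \cite{discrete}, the theorem applies to \'etale algebras in an arbitrary pre-Tannakian category.

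\textit{(d) Structures without models.} One can speak of \'etale algebras equipped with any kind of relational structure. Coulembier, Harman, and Snowden \cite{CHS} identify the constraints on such objects as the central theme of the oligomorphic approach to tensor categories. In a pre-Tannakian category, every such structure is $\omega$-categorical \cite{discrete}. We show that this is not the only constraint. Models are defined in \S \ref{ss:etale}.

\begin{theorem} \label{thm:nomodel}
There is an $\omega$-categorical structure $M$ that has no model in any pre-Tannakian category, and such that no oligomorphic subgroup of $\Aut(M)$ has a measure valued in a non-zero ring. One can take $M$ to be either of the following:
\begin{enumerate}[(i)]
\item the generic totally ordered vector space over $\bF_p$;
\item a valued $\bF_2$-vector space with a generic pairing against a second vector space.
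\end{enumerate}
The second structure does not even have a strong Euler characteristic.
\end{theorem}

Classes with no measure were already known (see \S \ref{ss:boron}). What is new here is that no oligomorphic expansion repairs the failure. In this respect Theorem~\ref{thm:nomodel} parallels the theorem of Evans, Hubi\v{c}ka, and Ne\v{s}et\v{r}il on $\omega$-categorical structures without $\omega$-categorical Ramsey expansions \cite{EHN}.

\subsection{Scope}

Our results are obstructions, and we give no sufficient condition for an embedding. The measures in Theorems~\ref{thm:main} and~\ref{thm:full} are measures on Fra\"iss\'e classes, as in \cite{posets}. Neither extends to a measure on the automorphism group (Remarks~\ref{rmk:ext1} and~\ref{rmk:ext2}), so we say nothing about the embedding problem for measures that do extend. We also do not know if Theorem~\ref{thm:main} holds in a finite relational signature.

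\subsection{Notation}

The following symbols are used throughout.
\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
\item[$k$] the coefficient field, which is algebraically closed
\item[$\bS(G)$] the category of finitary $G$-sets
\item[$\fF$] a Fra\"iss\'e class, with limit $\Omega$
\item[{$Y^{[P]}$}] the set of embeddings of the structure $P$ into the structure $Y$
\item[$X^{(n)}$] the set of $n$-element subsets of $X$
\item[$\mu$, $\nu$] a measure on a group, and on a Fra\"iss\'e class
\item[$\Pi$] the group attached to a pre-Tannakian category (see \S \ref{ss:etale})
\item[$\chi$] the integer attached to an orderable set (see \S \ref{ss:chi})
\end{description}

\section{Generalities on measures} \label{s:gen}

We begin by fixing definitions, following \cite{repst, posets}. We then give two ways to pass between tensor functors and structures.

\subsection{Admissible groups}

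A topological group $G$ is \defn{admissible} if it is Hausdorff, its open subgroups form a neighborhood basis of the identity, and $U \backslash G/U'$ is finite for all open subgroups $U$ and $U'$. Oligomorphic groups are examples. A \defn{$G$-set} is a set with an action having open stabilizers, and it is \defn{finitary} if there are finitely many orbits. Finitary sets are closed under products, subsets, and quotients, and remain finitary for any open subgroup. A \defn{$\hat{G}$-set} is a $U$-set for an unspecified open subgroup $U$.

A \defn{measure} $\mu$ for $G$ assigns a scalar to each finitary $\hat{G}$-set. It must be invariant under isomorphism and conjugation, be additive in disjoint unions, give a point the value~1, and satisfy $\mu(X)=\mu(F)\mu(Y)$ for a map $X \to Y$ of transitive $U$-sets with fiber $F$. Decomposing into orbits, we obtain the following rule for any map $X \to Y$ of finitary $\hat{G}$-sets:
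\begin{equation} \label{eq:fubini}
\text{if every fiber has measure $c$ then $\mu(X)=c \cdot \mu(Y)$.}
\end{equation}
The tensor category $\uPerm(G,\mu)$ has an object $\cC(X)$ for each finitary $G$-set $X$. Morphisms are invariant functions on products, and they are composed by integration.

\subsection{Fra\"iss\'e classes}

For us, a \defn{Fra\"iss\'e class} $\fF$ is a non-empty hereditary class of finite relational structures that has the amalgamation property and finitely many members of each cardinality, up to isomorphism. Its limit $\Omega$ is the countable homogeneous structure whose finite substructures are the members of $\fF$. The group $G=\Aut(\Omega)$ is oligomorphic, and is transitive on $\Omega^{[P]}$ for each $P \in \fF$.

A \defn{measure} $\nu$ on $\fF$ assigns a scalar to each embedding, subject to three conditions:
\begin{enumerate}[(M1)]
\item $\nu(\alpha)=1$ if $\alpha$ is an isomorphism.
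\item $\nu(\beta \circ \alpha)=\nu(\beta)\nu(\alpha)$.
\item Given $\alpha \colon P \to Q$ and $\beta \colon P \to P'$, we have $\nu(\alpha)=\sum \nu(P' \to Q')$, where $Q'$ varies over the amalgamations of $Q$ and $P'$ over $P$.
\end{enumerate}
In (M3), an amalgamation is the union of the images of $Q$ and $P'$, and these images may overlap outside of $P$.

Let $\bS(\fF)$ be the category of $G$-sets that are finite disjoint unions of sets $\Omega^{[P]}$. It is closed under finite products and $G$-subsets. The rigid tensor category $\uPerm(\fF,\nu)$ has an object $\cC(X)$ for each $X \in \bS(\fF)$, with
\begin{displaymath}
\cC(X) \oplus \cC(Y)=\cC(X \amalg Y), \qquad \cC(X) \otimes \cC(Y)=\cC(X \times Y).
\end{displaymath}
A morphism $\cC(X) \to \cC(Y)$ is a $G$-invariant function on $Y \times X$. For embeddings $x$, $y$, $z$ into $\Omega$, write $x \cup z$ and $x \cup y \cup z$ for the substructures on the unions of their images. Composition is given by
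\begin{equation} \label{eq:comp}
(BA)(z,x)=\sum_y B(z,y)\,A(y,x)\, \nu(x \cup z \to x \cup y \cup z),
\end{equation}
where $y$ varies over orbit representatives for the pointwise stabilizer of $x \cup z$. Each $\cC(X)$ is an \'etale algebra, that is, a commutative algebra with perfect trace pairing. Pull-back makes $X \mapsto \cC(X)$ a contravariant functor to algebras.

\subsection{\'Etale algebras} \label{ss:etale}

We rely on the following result.

\begin{theorem}[Harman--Snowden \cite{discrete}] \label{thm:discrete}
Let $\cD$ be a pre-Tannakian category over $k$. There is an admissible group $\Pi$ such that $\bS(\Pi)$ is equivalent to the opposite of the category of \'etale algebras in $\cD$. The group $\Pi$ has a $k$-valued measure.
\end{theorem}

A \defn{model} of a structure $M$ in $\cD$ is a finitary $\Pi$-set with a $\Pi$-invariant structure that is elementarily equivalent to $M$.

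\subsection{From functors to structures}

The functor $\Psi$ in the next proposition is the one appearing in the mapping property of \cite[Theorem~A]{CHS}. We include the short argument for the part we need.

\begin{proposition} \label{prop:realize}
Let $F \colon \uPerm(\fF,\nu) \to \cD$ be a tensor functor, where $\cD$ is pre-Tannakian, and let $\Pi$ be as in Theorem~\ref{thm:discrete}. There is a functor $\Psi \colon \bS(\fF) \to \bS(\Pi)$, preserving finite products and disjoint unions, with the following properties. Put $\Omega'=\Psi(\Omega)$.
\begin{enumerate}[(a)]
\item Applying $\Psi$ to the relations of $\Omega$ defines a $\Pi$-invariant structure on $\Omega'$. All of its finite substructures belong to $\fF$, and $\Psi(\Omega^{[P]})=(\Omega')^{[P]}$.
\item If $F$ is faithful then every member of $\fF$ embeds into $\Omega'$.
\item If $F$ is fully faithful then $\Pi$ is transitive on $(\Omega')^{[P]}$ for every $P \in \fF$.
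\end{enumerate}
\end{proposition}

\begin{proof}
Tensor functors preserve \'etale algebras. We can therefore let $\Psi(X)$ be the $\Pi$-set corresponding to $F(\cC(X))$. Since $F$ preserves tensor products and direct products of algebras, $\Psi$ preserves finite products and disjoint unions.

(a) A $G$-subset $Y \subset X$ has a complement, so $\Psi(Y)$ is a subset of $\Psi(X)$. Given $f \colon X_1 \to X$, the set $f^{-1}(Y)$ maps into $Y$ and its complement maps into $X \setminus Y$. It follows that $\Psi$ preserves inverse images. It preserves diagonals since it preserves products. Thus $\Psi$ carries the subset of $\Omega^n$ defined by an atomic formula to the subset of $(\Omega')^n$ defined by the same formula.

Let $O$ be an orbit on $\Omega^n$. We see that the tuples in $\Psi(O)$ satisfy the same atomic formulas as those in $O$. The sets $\Psi(O)$ partition $(\Omega')^n$, and distinct orbits are distinguished by an atomic formula since $\Omega$ is homogeneous. This proves (a).

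(b) The algebra $F(\cC(\Omega^{[P]}))$ is non-zero, so $(\Omega')^{[P]}$ is non-empty.

(c) We have $\Hom(\mathbf{1},F(\cC(\Omega^{[P]})))=k$. Thus this algebra is not a product of two non-zero algebras, and the corresponding $\Pi$-set is transitive.
\end{proof}

\subsection{From structures to functors}

We will construct both our measures and the functors $\Phi_n$ using the following proposition.

\begin{proposition} \label{prop:approx}
Let $\fF$ be a Fra\"iss\'e class. For each $n \ge 1$, let $H_n$ be an admissible group with a $k$-valued measure $\mu_n$, and let $\Omega_n$ be a finitary $H_n$-set with an invariant structure. Assume the following.
\begin{enumerate}[(a)]
\item The finite substructures of $\Omega_n$ belong to $\fF$, and each member of $\fF$ embeds into $\Omega_n$ for all large $n$.
\item For each one-point extension $\alpha \colon P \to Q$ in $\fF$ there is a scalar $\nu(\alpha)$ such that, for all $n$, every fiber of $\Omega_n^{[Q]} \to \Omega_n^{[P]}$ has measure $\nu(\alpha)$.
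\end{enumerate}
Then $\nu$ extends to a measure on $\fF$. Moreover, there are tensor functors
\begin{displaymath}
\Phi_n \colon \uPerm(\fF,\nu) \to \uPerm(H_n,\mu_n)
\end{displaymath}
such that each non-zero morphism is killed by only finitely many of them.
\end{proposition}

\begin{proof}
Let $\alpha \colon P \to Q$ be any embedding, and factor it into one-point extensions. By \eqref{eq:fubini}, every fiber of $\Omega_n^{[Q]} \to \Omega_n^{[P]}$ has measure equal to the product of the corresponding values of $\nu$. Since $\Omega_n^{[P]}$ is non-empty for some $n$, this product does not depend on the factorization. We define $\nu(\alpha)$ to be this product. Conditions (M1) and (M2) are then clear.

For (M3), choose an embedding $j \colon P' \to \Omega_n$. An embedding $Q \to \Omega_n$ that agrees with $j$ on $P$ determines an amalgamation $Q'$, namely the union of the two images. The embeddings that determine a given $Q'$ correspond bijectively to the extensions of $j$ to $Q'$. Taking measures gives (M3).

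Put $\Phi_n(\cC(\Omega^{[P]}))=\cC(\Omega_n^{[P]})$, and extend additively. For both $Y=\Omega$ and $Y=\Omega_n$ we have a decomposition
\begin{displaymath}
Y^{[Q]} \times Y^{[P]}=\coprod_R Y^{[R]},
\end{displaymath}
where $R$ varies over the amalgamations of $P$ and $Q$ over the empty structure. A morphism $A \colon \cC(\Omega^{[P]}) \to \cC(\Omega^{[Q]})$ is a function of $R$. We let $\Phi_n(A)$ be the same function of $R$, regarded as a function on $\Omega_n^{[Q]} \times \Omega_n^{[P]}$. This preserves identity morphisms. The above decomposition gives the compatibility with tensor products and the symmetry.

To compute $\Phi_n(B)\Phi_n(A)$ at $(z,x)$, we integrate over $y$. Partition the set of $y$ according to the isomorphism type of $(x,y,z)$. The piece of a given type is the set of extensions of the inclusion $x \cup z \to \Omega_n$ to $x \cup y \cup z$. Its measure is $\nu(x \cup z \to x \cup y \cup z)$, so the integral is given by \eqref{eq:comp}. Thus $\Phi_n$ is a tensor functor. Finally, if $A$ is non-zero at $R$ then $\Phi_n(A) \ne 0$ as soon as $R$ embeds into $\Omega_n$.
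\end{proof}

\section{Ordered sets} \label{s:order}

Throughout \S \ref{s:order}, $G$ is an admissible group with a measure $\mu$ valued in a field.

\subsection{An integral Euler characteristic} \label{ss:chi}

We call a finitary $\hat{G}$-set \defn{orderable} if it has a total order that is invariant under some open subgroup. Such sets are closed under $\hat{G}$-subsets and finite disjoint unions. They are also closed under finite products, by the lexicographic order. For a finitary $\hat{G}$-set $X$, put
\begin{displaymath}
Z_X(u)=\sum_{n \ge 0} \mu(X^{(n)})\,u^n.
\end{displaymath}
Since $(X \amalg Y)^{(n)}$ is the disjoint union of the sets $X^{(i)} \times Y^{(n-i)}$, we have $Z_{X \amalg Y}=Z_X Z_Y$.

The next lemma refines \cite[Theorem~D]{CHS}, which states that a simple ordered \'etale algebra has dimension $0$ or $\pm 1$. The series $Z_X$ allows us to recover an integer in positive characteristic. This device comes from the theory of $p$-adic dimensions \cite{EHO}.

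\begin{lemma} \label{lem:chi}
If $X$ is orderable then $Z_X(u)=(1+u)^{\chi(X)}$ for a unique integer $\chi(X)$.
\end{lemma}

\begin{proof}
Uniqueness holds because $1+u$ has infinite multiplicative order. For existence, choose an open subgroup $U$ preserving a total order on $X$. As $Z_X$ is multiplicative, we may assume $U$ is transitive on $X$. The quantities
\begin{displaymath}
a=\mu(\{y \mid y<x\}), \qquad b=\mu(\{y \mid y>x\})
\end{displaymath}
are then independent of $x \in X$, and $\mu(X)=a+b+1$.

Suppose $x<z$. The set of points below $z$ is the disjoint union of the set of points below $x$, the point $x$, and the open interval $(x,z)$. Hence every such interval has measure $-1$.

Now fix $x$, and consider the set of pairs $(y,z)$ with $y<z<x$. Projecting to $z$ and applying \eqref{eq:fubini}, we find that it has measure $a^2$. Projecting to $y$, we find that it has measure $-a$. Thus $a \in \{0,-1\}$, and likewise $b \in \{0,-1\}$.

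For $n \ge 2$, deleting the least element defines a map $X^{(n)} \to X^{(n-1)}$ whose fibers have measure $a$. Thus $\mu(X^{(n)})=a^{n-1}\mu(X)$ for $n \ge 2$. If $a=b=0$ then $Z_X=1+u$. If $a=b=-1$ then $Z_X=(1+u)^{-1}$. Otherwise $\mu(X)=0$ and $Z_X=1$.
\end{proof}

The integer $\chi(X)$ depends only on the isomorphism class of $X$. It is additive in disjoint unions, and takes the value~1 on a point.

\begin{lemma} \label{lem:free}
Let $X$ be orderable. Suppose a finite group $A$ acts freely on $X$, commuting with an open subgroup of $G$. Then $\# A$ divides $\chi(X)$.
\end{lemma}

\begin{proof}
Fix a total order invariant under an open subgroup, and let $X_0$ be the set of points that are least in their $A$-orbit. This is a $\hat{G}$-subset, and $X$ is the disjoint union of the isomorphic $\hat{G}$-sets $aX_0$ for $a \in A$.
\end{proof}

\subsection{Ordered groups}

We now prove Theorem~\ref{thm:group}. The argument is McKay's proof of Cauchy's theorem \cite{McKay}, with $\chi$ in place of cardinality.

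\begin{proof}[Proof of Theorem~\ref{thm:group}]
A finite subset of $\Gamma$ is fixed pointwise by an open subgroup $U$. The fixed points of $U$ form a subgroup of $\Gamma$, which is finite since $U$ has finitely many orbits. Thus $\Gamma$ is locally finite. The order of an element is constant on $G$-orbits, so we can choose a prime $\ell$ such that $\Gamma$ has no element of order $\ell$. Put
\begin{displaymath}
X=\{(x_1,\ldots,x_\ell) \in \Gamma^\ell \mid x_1 \cdots x_\ell=1\}.
\end{displaymath}
This is an orderable $G$-set. The group $\bZ/\ell$ acts on $X$ by rotating coordinates. The point $(1,\ldots,1)$ is the only fixed point, and the action is free on its complement. Lemma~\ref{lem:free} gives $\chi(X) \equiv 1 \pmod{\ell}$. In particular, $\chi(X) \ne 0$.

On the other hand, $X$ is isomorphic to $\Gamma^{\ell-1}$. A finite subgroup $A$ of $\Gamma$ acts freely on $\Gamma^{\ell-1}$ by left multiplication in the first coordinate. This action commutes with the pointwise stabilizer of $A$ in $G$, which is open. Thus $\# A$ divides $\chi(X)$. The finite subgroups of the locally finite group $\Gamma$ therefore have bounded order, and so $\Gamma$ is finite.
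\end{proof}

\begin{corollary}
Let $M$ be an $\omega$-categorical structure that interprets an infinite group, and suppose $\Aut(M)$ is extremely amenable. Then no oligomorphic subgroup of $\Aut(M)$ has a measure valued in a non-zero ring.
\end{corollary}

\begin{proof}
The group $\Gamma$ in question is a subset of an imaginary sort $X$, defined over finitely many parameters. The group $\Aut(M)$ has a fixed point on the compact space of total orders on $X$. Suppose an oligomorphic subgroup $H$ has a measure. Passing to a quotient ring, we may assume its values lie in a field. Now apply Theorem~\ref{thm:group} to $\Gamma$ and the open subgroup of $H$ fixing the parameters.
\end{proof}

This applies to the naturally ordered vector spaces and the naturally ordered atomless Boolean algebra of \cite{KPT}.

\section{A measure with no faithful embedding} \label{s:main}

In \S \ref{s:main} we prove Theorem~\ref{thm:main}. The idea is to hide an ordered vector space as the quotient of a larger space by a subspace of measure~0. The measure does not see the quotient, but an abelian category must contain it.

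\subsection{The class}

Let $p$ be the characteristic of $k$ if this is positive, and any prime otherwise. A \defn{triple} consists of an $\bF_p$-vector space $A$, a subspace $A_0$, and an arbitrary total order on the set $A/A_0$. An embedding of triples is a linear injection $i \colon A \to B$ such that $i^{-1}(B_0)=A_0$ and the induced map $A/A_0 \to B/B_0$ preserves the order.

\begin{lemma} \label{lem:amalg}
Finite triples have the amalgamation property.
\end{lemma}

\begin{proof}
Given $A \to B$ and $A \to C$, let $D$ be the push-out of vector spaces and put $D_0=B_0+C_0$. If $b \in B$ has the form $b_0+c_0$ then $c_0 \in B \cap C_0=A_0$. Thus $B \cap D_0=B_0$, and similarly $C \cap D_0=C_0$. The quotient $D/D_0$ is the push-out of $B/B_0$ and $C/C_0$ over $A/A_0$, so these two subsets meet exactly in $A/A_0$. Their orders agree there, and so have a common extension to their union. Extend this arbitrarily to $D/D_0$.
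\end{proof}

The zero triple embeds into every triple, so there is a Fra\"iss\'e limit. Let $\Omega$ be its vector space, let $W$ be its subspace, and put $V=\Omega/W$. Write $x \preceq y$ if the coset of $x$ is at most the coset of $y$. We make $\Omega$ into a relational structure using the relations
\begin{displaymath}
f(x_1,\ldots,x_m)=0, \qquad f(x_1,\ldots,x_m) \in W, \qquad f(x_1,\ldots,x_m) \preceq g(x_1,\ldots,x_m),
\end{displaymath}
where $f$ and $g$ vary over all linear forms. An isomorphism between finite subsets extends uniquely to an isomorphism of the triples they span. Thus $\Omega$ is homogeneous, and has finitely many substructures of each finite cardinality, up to isomorphism. We let $\fF$ be the Fra\"iss\'e class of its finite substructures.

\subsection{The measure}

Let $\alpha \colon P \to P \cup \{x\}$ be a one-point extension in $\fF$. Let $A \subset B$ be the triples spanned by $P$ and $P \cup \{x\}$. We define
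\begin{equation} \label{eq:nu}
\nu(\alpha)=\begin{cases}
1 & \text{if $x \in A$,} \\
-\# A_0 & \text{if $x \in A+B_0$ and $x \notin A$,} \\
0 & \text{if $x \notin A+B_0$.}
\end{cases}
\end{equation}

\begin{proposition} \label{prop:main-i}
The rule \eqref{eq:nu} extends to a measure on $\fF$, and $\uPerm(\fF,\nu)$ is approximable by a semi-simple pre-Tannakian category $\cK$.
\end{proposition}

\begin{proof}
We first choose a group $H_n$ with a measure $\mu_n$, and an $\bF_p$-vector space $W_n$ with a linear action of $H_n$, such that $\mu_n(W_n)=0$.
\begin{itemize}
\item If $k$ has characteristic $p$, take $H_n$ to be trivial, $\mu_n$ to be the counting measure, and $W_n=\bF_p^n$. Let $\cK$ be the category of finite dimensional vector spaces.
\item If $k$ has characteristic~0, take $W_n$ to be a fixed space of countable dimension and $H_n=\GL(W_n)$. For each $s \in k$ this group has a measure giving $W_n$ the value $s$. If $s \notin \{1,p,p^2,\ldots\}$ then the Karoubian envelope of the corresponding category is semi-simple pre-Tannakian \cite{Knop, repst}. Take $s=0$, and let $\cK$ be this envelope.
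\end{itemize}
In both cases $\uPerm(H_n,\mu_n)$ is a full subcategory of $\cK$.

Write $V$ as an increasing union of finite subspaces $V_n$. Let $\Omega_n$ be the triple with vector space $V_n \oplus W_n$, subspace $W_n$, and the given order on $V_n$. The group $H_n$ acts through the second summand. Every finite triple $A$ splits as $A/A_0 \oplus A_0$, and so embeds into $\Omega_n$ for all large $n$. Thus Proposition~\ref{prop:approx}(a) holds.

We verify Proposition~\ref{prop:approx}(b). Fix an embedding of $P$ into $\Omega_n$, and use it to regard $A$ as a sub-triple of $\Omega_n$. Let $E \subset \Omega_n$ be the set of possible images of $x$. There are three cases.

If $x \in A$ then $E$ is a single point.

Suppose $x=a+w$ with $a \in A$ and $w \in B_0 \setminus A_0$. Then $B=A \oplus \bF_p w$ and $B/B_0=A/A_0$. We obtain an embedding of $B$ precisely by sending $w$ to an element of $W_n \setminus A_0$. Thus $E=a+(W_n \setminus A_0)$, which has measure $-\# A_0$.

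Finally, suppose $x \notin A+B_0$. Then $B=A \oplus \bF_p x$ and $B_0=A_0$. Whether a vector belongs to $E$ depends only on its image in $V_n$. Thus $E$ is a finite union of cosets of $W_n$, and has measure~0.

In each case the measure of $E$ is given by \eqref{eq:nu}. The result now follows from Proposition~\ref{prop:approx}.
\end{proof}

\subsection{The obstruction}

The following completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
There is no faithful tensor functor from $\uPerm(\fF,\nu)$ to a pre-Tannakian category.
\end{proposition}

\begin{proof}
Suppose there is one, and let $\Pi$, $\Psi$, and $\Omega'$ be as in Proposition~\ref{prop:realize}. The vector space operations on $\Omega$ are morphisms in $\bS(\fF)$, and $\Psi$ preserves finite products. Thus $\Omega'$ is an $\bF_p$-vector space on which $\Pi$ acts linearly.

Put $W'=\Psi(W)$. Since $\Psi$ preserves inverse images, the relations on $\Omega'$ are given in terms of these operations, $W'$, and $\preceq$ by the same formulas as on $\Omega$. Every finite substructure of $\Omega'$ belongs to $\fF$. It follows that $W'$ is a subspace, and that $\preceq$ is a total preorder whose equivalence classes are the cosets of $W'$.

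The quotient $V'=\Omega'/W'$ is therefore a finitary $\Pi$-set with an invariant group law and an invariant total order. Since $\Pi$ has a measure, $V'$ is finite by Theorem~\ref{thm:group}. However, every member of $\fF$ embeds into $\Omega'$ by Proposition~\ref{prop:realize}(b), and $\fF$ has members that meet arbitrarily many cosets of $W$. This is a contradiction.
\end{proof}

\begin{remark} \label{rmk:ext1}
The measure $\nu$ does not extend to $\Aut(\Omega)$. Indeed, this group has no measure at all, by Theorem~\ref{thm:group} applied to $V$.
\end{remark}

\section{A measure with no full embedding} \label{s:full}

In \S \ref{s:full} we prove Theorem~\ref{thm:full}. We again hide a structure behind fibers of measure~0. Since a full functor preserves orbits, it is now enough that the hidden class has no measure.

\subsection{Thickening a class}

Let $\fB$ be any Fra\"iss\'e class. We define $\widetilde{\fB}$ to be the class of finite sets $P$ equipped with an equivalence relation and a $\fB$-structure on the quotient. Its signature consists of the equivalence relation and the pull-backs of the relations of $\fB$. This is a Fra\"iss\'e class: to amalgamate, first amalgamate the quotients in $\fB$, and then take the push-out of the underlying sets. For a one-point extension $\alpha \colon P \to P \cup \{x\}$ in $\widetilde{\fB}$, put
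\begin{equation} \label{eq:nu2}
\nu(\alpha)=-\#\{y \in P \mid y \text{ is equivalent to } x\}.
\end{equation}

\begin{proposition} \label{prop:thick}
We have the following.
\begin{enumerate}[(a)]
\item The rule \eqref{eq:nu2} extends to a measure on $\widetilde{\fB}$, and $\uPerm(\widetilde{\fB},\nu)$ is approximable by the Delannoy category.
\item If $\uPerm(\widetilde{\fB},\nu)$ has a fully faithful tensor functor to a pre-Tannakian category then $\fB$ has a $k$-valued measure.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $H=\Aut(\bR,<)$, and let $\mu$ be its measure given by compactly supported Euler characteristic. The Delannoy category is the Karoubian envelope of $\uPerm(H,\mu)$, and is semi-simple pre-Tannakian over any field \cite{repst, line}. The $H$-set $J=\bR \cup \{\infty\}$ has measure~0.

Write the limit of $\fB$ as an increasing union of finite substructures $M_n$. Put $\Omega_n=M_n \times J$, where the equivalence classes are the copies of $J$. Proposition~\ref{prop:approx}(a) is clear.

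Fix an embedding $P \to \Omega_n$ and a one-point extension $P \cup \{x\}$. If $x$ is equivalent to exactly $r \ge 1$ points of $P$ then its possible images form a copy of $J$ with $r$ points removed. This has measure $-r$. Otherwise, its possible images form a finite union of copies of $J$, which has measure~0. Thus Proposition~\ref{prop:approx}(b) holds.

(b) Let $\Pi$ and $\Omega'$ be as in Proposition~\ref{prop:realize}, and let $M'$ be the quotient of $\Omega'$ by its equivalence relation. This is a finitary $\Pi$-set with an invariant structure, and its finite substructures belong to $\fB$.

Given $Q \in \fB$, regard it as a member of $\widetilde{\fB}$ in which the classes are singletons. The map $(\Omega')^{[Q]} \to (M')^{[Q]}$ is surjective. By Proposition~\ref{prop:realize}(b,c), it follows that $(M')^{[Q]}$ is non-empty and transitive. Thus for any embedding $Q \to Q'$ the fibers of $(M')^{[Q']} \to (M')^{[Q]}$ are conjugate, and so have a common measure. Applying Proposition~\ref{prop:approx} to the constant sequence $M'$ gives a measure on $\fB$.
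\end{proof}

\subsection{Planar boron trees} \label{ss:boron}

A \defn{planar boron tree} is a finite tree in the oriented plane whose internal vertices have valence three. Its leaves carry a cyclic order. They also carry a quaternary relation, recording when the path between two leaves is disjoint from the path between two others. These structures form a Fra\"iss\'e class \cite{Cameron}. A one-point extension of a tree with at least two leaves amounts to choosing an edge, and a side of that edge, at which to attach a new leaf.

The next result is due to Nekrasov \cite{Nekrasov}; see also \cite[Table~1]{posets}. We give a proof that works in every characteristic.

\begin{proposition} \label{prop:boron}
The class of planar boron trees has no measure valued in a field.
\end{proposition}

\begin{proof}
Suppose $\nu$ is a measure. The two extensions of the two-leaf tree are isomorphic. Let $\gamma$ be their value. In the three-leaf tree, let $\alpha$ (resp.\ $\beta$) be the value for attaching a new leaf to the edge at a leaf $c$ so that it precedes (resp.\ follows) $c$. By rotational symmetry, these do not depend on $c$.

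Two extensions along different edges have a unique amalgamation. By (M3), adding a leaf on one edge therefore does not change the values on the other edges. In particular, the values along the edge at any leaf of a four-leaf tree are again $\alpha$ and $\beta$.

Start with two leaves $a$ and $b$, and add $c$ so that $a,b,c$ are in cyclic order. Applying (M3) to the two extensions of $\{a,b\}$ gives
\begin{displaymath}
\gamma=\alpha+\beta, \qquad \gamma=1+2\alpha+2\beta.
\end{displaymath}
Thus $\alpha+\beta=\gamma=-1$.

Next attach $d$ to the edge at $c$, following $c$, to obtain a four-leaf tree $Q$. We can build $Q$ from $\{a,b\}$ by adding $c$ and $d$ in either order. Thus $\gamma\beta=\gamma\alpha$ by (M2), and so $\alpha=\beta$.

Let $m$ be the value for attaching a leaf $x$ to the middle edge of $Q$, between $b$ and $c$. The extension of $\{a,b,c\}$ that precedes $c$ splits over $Q$ into this extension and one of value $\alpha$. Thus $\alpha=m+\alpha$, and so $m=0$.

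Finally, build $Q \cup \{x\}$ from $\{a,b,c\}$. Adding $d$ and then $x$ gives the value $\beta m=0$. Adding $x$ and then $d$ gives the value $\alpha\beta$. Hence $\alpha=\beta=0$, which contradicts $\alpha+\beta=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $\fB$ be the class of planar boron trees, and put $\fF=\widetilde{\fB}$. Its signature has three relations. The theorem follows from Propositions~\ref{prop:thick} and~\ref{prop:boron}.
\end{proof}

\begin{remark} \label{rmk:ext2}
The automorphism group of the limit of $\fF$ has no $k$-valued measure. Indeed, the proof of Proposition~\ref{prop:thick}(b), applied to the limit itself, would produce one for $\fB$.
\end{remark}

\section{Structures without models} \label{s:nomodel}

In \S \ref{s:nomodel} we prove Theorem~\ref{thm:nomodel}. The first example is already in hand. The second is of a different nature: it violates the rules of counting outright, and no finiteness is needed to see this.

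\subsection{Euler characteristics}

A \defn{strong Euler characteristic} on a structure assigns to each set $X$ definable with parameters an element $e(X)$ of a commutative ring \cite{Krajicek, KS}. It must be invariant under definable bijections, be additive in disjoint unions, give a point the value~1, and satisfy \eqref{eq:fubini} for definable maps.

Suppose an admissible group acts on a structure by automorphisms, making it a finitary set. Then the definable sets are finitary sets for open subgroups. Thus any measure for the group restricts to a strong Euler characteristic.

\subsection{The structure}

A \defn{valuation} on an $\bF_2$-vector space $V$ is a surjection $v$ from $V \setminus \{0\}$ to a totally ordered set $\Lambda$ such that, for distinct non-zero $x$ and $y$,
\begin{displaymath}
v(x+y)=\min(v(x),v(y)) \ \text{ if $v(x) \ne v(y)$}, \qquad v(x+y)>v(x) \ \text{ if $v(x)=v(y)$}.
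\end{displaymath}
We record it by the relation $v(x) \le v(y)$. If $V$ is finite then any choice of vectors $x_\lambda$ with $v(x_\lambda)=\lambda$, one for each $\lambda \in \Lambda$, is a basis. The value of a sum of basis vectors is the least index that occurs. Conversely, every totally ordered basis defines a valuation by this rule.

Consider finite two-sorted structures consisting of $\bF_2$-vector spaces $V$ and $V'$, a valuation on $V$, and a bilinear pairing $V \times V' \to \bF_2$, which may be degenerate. These have the amalgamation property. Indeed, take the push-outs of the vector spaces. A basis as above for the common part extends to such a basis on each side, and we amalgamate the two ordered index sets. We extend the two pairings by choosing complements to the common parts and letting complements from different sides pair to zero.

There are finitely many such structures generated by any given number of elements, so the Fra\"iss\'e limit is $\omega$-categorical. Let $M$ be this limit, with the quotient sort $\Lambda$ adjoined. For $\lambda \in \Lambda$, let $V_{\ge \lambda}$ and $V_{>\lambda}$ be the subspaces consisting of $0$ and the vectors of value $\ge \lambda$ and $>\lambda$. The structure $M$ has the following first-order properties:
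\begin{enumerate}[(a)]
\item $V$ is non-zero, and every non-zero $x \in V$ pairs non-trivially with $V'$.
\item For each $\lambda \in \Lambda$, every non-zero $\xi \in V'$ pairs non-trivially with $V_{>\lambda}$.
\end{enumerate}
These follow from the extension property. For (b), for instance, we can adjoin to any finite substructure a new largest basis vector with prescribed pairings.

\begin{proposition} \label{prop:euler}
No structure elementarily equivalent to $M$ has a strong Euler characteristic valued in a non-zero ring.
\end{proposition}

\begin{proof}
Let $e$ be a strong Euler characteristic, and put $t=e(V')$. Let $B$ be one of the spaces $V$, $V_{\ge \lambda}$, or $V_{>\lambda}$, and put
\begin{displaymath}
N=\{(x,\xi) \in B \times V' \mid \langle x,\xi \rangle=1\} \times \{0,1\}.
\end{displaymath}
Given a non-zero $x \in B$, use (a) to choose $\xi_0$ with $\langle x,\xi_0 \rangle=1$. The map $(\xi,i) \mapsto \xi+i\xi_0$ is a definable bijection from the fiber of $N$ over $x$ to $V'$. Thus $e(N)=(e(B)-1)\,t$. Exchanging the roles of the two spaces and using (b), we find $e(N)=(t-1)\,e(B)$. Therefore $e(B)=t$.

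The set $S_\lambda=v^{-1}(\lambda)$ is the complement of $V_{>\lambda}$ in $V_{\ge \lambda}$, so $e(S_\lambda)=0$. It is also a translate of $V_{>\lambda}$, so $t=0$. Finally, the fibers of $v \colon V \setminus \{0\} \to \Lambda$ are the sets $S_\lambda$. Thus $t-1=e(V \setminus \{0\})=0$, and so $1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nomodel}]
The proof of Lemma~\ref{lem:amalg}, with all subspaces taken to be zero, shows that finite totally ordered $\bF_p$-vector spaces have the amalgamation property. Their limit is the $\omega$-categorical structure in (i). It is an infinite totally ordered group, as is any elementarily equivalent structure. By Theorem~\ref{thm:group}, such a structure cannot be finitary for a group of automorphisms that has a measure valued in a field. The same holds for measures valued in a non-zero ring, by passing to a quotient. In view of Theorem~\ref{thm:discrete}, this proves the claims for (i).

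For (ii), a model in a pre-Tannakian category, or a measure on an oligomorphic subgroup of $\Aut(M)$, would give a strong Euler characteristic. This is excluded by Proposition~\ref{prop:euler}.
\end{proof}

\begin{thebibliography}{HSS2}

\bibitem[Cam]{Cameron} P.~J. Cameron. Some treelike objects. \textit{Quart. J. Math. Oxford} \textbf{38} (1987), 155--183.

\bibitem[CHS]{CHS} K.~Coulembier, N.~Harman, A.~Snowden. Universal properties of Delannoy categories. arXiv:2510.10317.

\bibitem[CS]{CS} K.~Coulembier, A.~Snowden. The second Delannoy category. arXiv:2601.15574.

\bibitem[EHO]{EHO} P.~Etingof, N.~Harman, V.~Ostrik. $p$-adic dimensions in symmetric tensor categories in characteristic $p$. \textit{Quantum Topol.} \textbf{9} (2018), 119--140.

\bibitem[EHN]{EHN} D.~M. Evans, J.~Hubi\v{c}ka, J.~Ne\v{s}et\v{r}il. Automorphism groups and Ramsey properties of sparse graphs. \textit{Proc. Lond. Math. Soc.} \textbf{119} (2019), 515--546.

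\bibitem[FG]{FG} J.~Flake, J.~Gruber. Monoidal Ringel duality and monoidal highest weight envelopes. arXiv:2512.19558.

\bibitem[HS1]{repst} N.~Harman, A.~Snowden. Oligomorphic groups and tensor categories. arXiv:2204.04526.

\bibitem[HS2]{discrete} N.~Harman, A.~Snowden. Discrete pre-Tannakian categories. arXiv:2304.05375.

\bibitem[HSS1]{line} N.~Harman, A.~Snowden, N.~Snyder. The Delannoy category. arXiv:2211.15392.

\bibitem[HSS2]{circle} N.~Harman, A.~Snowden, N.~Snyder. The circular Delannoy category. Preprint, 2023.

\bibitem[KPT]{KPT} A.~S. Kechris, V.~G. Pestov, S.~Todorcevic. Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups. \textit{Geom. Funct. Anal.} \textbf{15} (2005), 106--189.

\bibitem[Kno]{Knop} F.~Knop. Tensor envelopes of regular categories. \textit{Adv. Math.} \textbf{214} (2007), 571--617.

\bibitem[Kra]{Krajicek} J.~Kraj\'i\v{c}ek. Uniform families of polynomial equations over a finite field and structures admitting an Euler characteristic of definable sets. \textit{Proc. London Math. Soc.} \textbf{81} (2000), 257--284.

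\bibitem[KS]{KS} J.~Kraj\'i\v{c}ek, T.~Scanlon. Combinatorics with definable sets: Euler characteristics and Grothendieck rings. \textit{Bull. Symbolic Logic} \textbf{6} (2000), 311--330.

\bibitem[McK]{McKay} J.~H. McKay. Another proof of Cauchy's group theorem. \textit{Amer. Math. Monthly} \textbf{66} (1959), 119.

\bibitem[Nek]{Nekrasov} I.~Nekrasov. Tensorial measures in $\omega$-categorical structures. Ph.D. thesis, University of Michigan, 2023.

\bibitem[Sno1]{cantor} A.~Snowden. On the representation theory of the symmetry group of the Cantor set. Preprint, 2023.

\bibitem[Sno2]{posets} A.~Snowden. Measures on partial orders. arXiv:2609.02021.

\end{thebibliography}

\end{document}
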